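\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\nno}{\mathsf{N}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\pow}[1]{P(#1)}
\newcommand{\epow}[1]{\mathcal{P}(#1)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\such}{\mid}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\tv}[1]{\ulcorner #1 \urcorner}
\newcommand{\imp}{\mathbin{\Rightarrow}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\tbigcap}{\bigcap\nolimits}
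\newcommand{\tbigcup}{\bigcup\nolimits}

\begin{document}

\title{On the Failure of the Bourbaki-Witt Theorem\\
  in a Topos which Satisfies Tarski's Theorem\\
  for Chain-complete Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We construct a topos in which every monotone endomap of a
  chain-complete poset has a fixed point, and which nevertheless
  contains a chain-complete distributive lattice with a progressive
  endomap without fixed points. The topos validates Dependent Choice.
  Hence the Bourbaki-Witt theorem has no topos-valid proof even from
  Tarski's theorem for chain-complete posets and Dependent Choice.
  This answers a question of Bauer and Lumsdaine.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A poset is \emph{chain-complete} when all its chains, inhabited or
not, have suprema. Two classical theorems supply fixed points in such
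a poset. \emph{Tarski's theorem for chain-complete posets}, also known
as the Knaster-Tarski principle, says that a monotone endomap~$f$ has
a fixed point above every $x$ such that $x \leq f(x)$. The
\emph{Bourbaki-Witt theorem}~\cite{bourbaki,witt} says that a
\emph{progressive} endomap, one that satisfies $x \leq f(x)$ for
all~$x$, has a fixed point above every point. Classically the same
transfinite iteration proves both.

Call a proof constructive if it is valid in every topos with a natural
numbers object. For monotone maps there are constructive proofs when
the poset is a complete lattice~\cite{tarski} or is
directed-complete~\cite{pataraia}. Chain-completeness does not
suffice. Bauer~\cite{bauer} found in the effective topos~$\Eff$ a
chain-complete distributive lattice with a monotone and progressive
endomap that fixes no point, which refutes both theorems at once. The
failure of the Bourbaki-Witt theorem also follows from earlier work of
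Rosolini~\cite{rosolini}. Bauer and Lumsdaine~\cite{bl} extended the
counterexample to realizability over other partial combinatory
algebras, and showed that both theorems hold in cocomplete toposes.
They proved that the Bourbaki-Witt theorem constructively implies
Tarski's theorem for chain-complete posets, and left the converse
open~\cite[\S3.1]{bl}.

We show that the converse is false. There is a non-degenerate
topos~$\TT$, a subtopos of a slice of~$\Eff$, which satisfies Tarski's
theorem for chain-complete posets and Dependent Choice, and in which a
progressive endomap of a chain-complete distributive lattice has no
fixed point (Theorem~\ref{thm:main}). We also show that Bauer's
counterexample survives in every non-Boolean subtopos of~$\Eff$
(Proposition~\ref{prop:subtoposes}), so no subtopos of $\Eff$ itself
can separate the two theorems.

The argument runs as follows. In~$\TT$ the constant object on an
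ordinal is a product of two linear orders. The product is
well-founded, but for an infinite ordinal neither factor is, because
it is contradictory that all of its integers are standard. A
\emph{monotone} map can be iterated along the product, since a
monotone family indexed by a rectangle is a chain of chains. This
gives Tarski's theorem. For the counterexample we call a set
\emph{thin} when each hyperfinite set that embeds in it has standard
size. Thin sets are closed under finite unions and unions of chains,
while a thin family of proper lower sets cannot cover the constant
object on a large regular cardinal. So there is always a canonical
new lower set to adjoin to such a family, and adjoining it is the
desired progressive map.

Our metatheory is ZFC. The standard facts about triposes that we use,
and the rules for computing realizers, are collected in
Appendix~\ref{sec:logic}.

\section{Realizability with two advisers}
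\label{sec:topos}

We write $e \cdot n$ for Kleene application, $\lambda n.\,t$ for an
index of $n \mapsto t$, and $\pair{{-},{-}}$ for a computable pairing.
An assertion $e \cdot n \in A$ includes that $e \cdot n$ is defined.

Picture a program which is run in one of two \emph{worlds} $i \in
\set{0,1}$ without being told which. It may request a bit from either
of two \emph{advisers} $k \in \set{0,1}$. In world~$i$, adviser~$i$
gives whichever answer helps, and the other one answers arbitrarily.
Formally, put
\begin{equation*}
  \ret(a) = \pair{0,a}, \qquad
  \ask_k(e) = \pair{1+k,e}, \qquad
  \stp_k(r) = \pair{3+k,r}.
\end{equation*}
For each world $i$ define the sets $J_i(A) \subseteq \NN$,
simultaneously for all $A \subseteq \NN$, as the least ones closed
under the following rules:
\begin{enumerate}
\item $\ret(a) \in J_i(A)$ if $a \in A$;
\item $\ask_i(e) \in J_i(A)$ if $e \cdot b \in J_i(A)$ for some $b \in
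  \set{0,1}$;
\item $\ask_{1-i}(e) \in J_i(A)$ if $e \cdot b \in J_i(A)$ for both $b
  \in \set{0,1}$;
\item $\stp_i(r) \in J_i(A)$ if $r \in J_i(\set{n})$ for every $n \in
  \NN$;
\item $\stp_{1-i}(r) \in J_i(A)$ if $r \in J_i(\NN)$.
\end{enumerate}
The last two rules are designed to make Lemma~\ref{lem:standard} true.
Each $J_i$ is monotone with respect to inclusion. The number $\exit_i
= \stp_{1-i}(\ret(0))$ belongs to $J_i(\emptyset)$, so a program which
discovers its world can accomplish any task.

By the recursion theorem there is a partial computable function
$\bind$ with
\begin{align*}
  \bind(g, \ret(a)) &\simeq g \cdot a, \\
  \bind(g, \ask_k(e)) &= \ask_k(\lambda b.\, \bind(g, e \cdot b)), \\
  \bind(g, \stp_k(r)) &= \stp_k(r).
\end{align*}

\begin{lemma}
  \label{lem:monad}
  Suppose $t \in J_i(A)$.
  \begin{enumerate}
  \item If $g \cdot a \in J_i(B)$ for all $a \in A$, then $\bind(g,t)
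    \in J_i(B)$.
  \item There is a finite $F \subseteq A$ such that $t \in J_i(F)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both claims follow by induction on the derivation of $t \in J_i(A)$.
  The premises of rules 4 and~5 do not mention~$A$, so in these cases
  $t \in J_i(B)$ for every~$B$, including $B = \emptyset$. Each of the
  other rules has at most two premises.
\end{proof}

A \emph{predicate} on a set $S$ is a family of sets $A_i(x) \subseteq
\NN$, indexed by $i \in \set{0,1}$ and $x \in S$. It is \emph{valid}
if one number lies in all of them. Predicates form a tripos whose
topos is the slice $\Eff/\nabla\two$. By rule~1 and
Lemma~\ref{lem:monad}, the assignment $(JA)_i(x) = J_i(A_i(x))$ is a
local operator on this tripos. We let $\TT$ be the corresponding
subtopos. Falsehood is realized in each world separately, and the
point is that no realizer serves in both.

\begin{proposition}
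  \label{prop:consistent}
  $J_0(\emptyset) \cap J_1(\emptyset) = \emptyset$. Thus $\TT$ is not
  degenerate.
\end{proposition}

\begin{proof}
  We prove, by induction on the derivation of $t \in J_0(A)$, that
  there is a finite $F \subseteq A$ which meets every $B$ such that $t
  \in J_1(B)$. The proposition is the case $A = B = \emptyset$.

  For $t = \ret(a)$ take $F = \set{a}$. If $t = \ask_0(e)$ was derived
  from $e \cdot b \in J_0(A)$, take the set obtained for $e \cdot b$.
  It works because $t \in J_1(B)$ requires both $e \cdot 0$ and $e
  \cdot 1$ to be in $J_1(B)$. For $t = \ask_1(e)$ take the union of
  the sets obtained for $e \cdot 0$ and $e \cdot 1$.

  In the two remaining cases we show that $t$ is in no $J_1(B)$, so
  that $F = \emptyset$ will do. Let $t = \stp_0(r)$, where $r \in
  J_0(\set{n})$ for all~$n$. If $t \in J_1(B)$ then $r \in J_1(\NN)$,
  and so $r \in J_1(F')$ for a finite~$F'$ by Lemma~\ref{lem:monad}.
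  The induction hypothesis for $r \in J_0(\set{n})$ gives $n \in F'$
  for every~$n$, which is absurd. Finally let $t = \stp_1(r)$, where
  $r \in J_0(\NN)$, and let $F'$ be the finite set which the induction
  hypothesis provides for~$r$. If $t \in J_1(B)$ then $r \in
  J_1(\set{n})$ for all~$n$, and again $F'$ contains every~$n$.
\end{proof}

To validate choice principles we let programs record the advice they
receive. Two different records then reveal the world.

\begin{lemma}
  \label{lem:record}
  There are partial computable functions $t \mapsto t^*$ and $\delta$
  with the following property. If $t \in J_i(A)$, then $t^* \in
  J_i(G)$ for some set $G$ of pairs $\pair{p,a}$ with $a \in A$, such
  that $\delta(v,v') = i$ for all distinct $v, v' \in G$.
\end{lemma}

\begin{proof}
  The component $p$ will code a finite sequence of pairs $(k,b)$. Let
  $g_{k,b} \cdot \pair{p,a} = \ret(\pair{p',a})$, where $p'$ is $p$
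  with $(k,b)$ put in front. Using the recursion theorem, define
  \begin{align*}
    \ret(a)^* &= \ret(\pair{(\,), a}), \\
    \ask_k(e)^* &= \ask_k(\lambda b.\, \bind(g_{k,b}, (e \cdot b)^*)), \\
    \stp_k(r)^* &= \stp_k(r).
  \end{align*}
  We build $G$ by induction on the derivation of $t \in J_i(A)$. It is
  a singleton for rule~1 and empty for rules 4 and~5. For rules 2
  and~3, with $t = \ask_k(e)$, take the sets obtained for the premises
  $e \cdot b \in J_i(A)$, prefix $(k,b)$ to their sequences, and form
  the union. Only rule~3 has two premises. Therefore the sequences of
  two distinct elements of~$G$ first differ at a position where one
  has $(1-i,0)$ and the other has $(1-i,1)$. The function $\delta$
  finds this position and reads off~$i$.
\end{proof}

\section{Constant objects in $\TT$}
\label{sec:constant}

Let $\Delta : \Set \to \TT$ be the constant objects functor, and let
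$\nno$ be the natural numbers object of~$\TT$. We write $\pow{S}$ for
a powerset in $\Set$ and $\epow{X}$ for a powerobject in~$\TT$. In
this section $S$ and $T$ are non-empty sets, and $k \in \set{0,1}$.
For a statement $\theta$ of the metatheory, $\tv{\theta}$ is $\NN$ if
$\theta$ is true and $\emptyset$ otherwise.

Given $R \subseteq S$, let $[R]_k$ be the subobject of $\Delta S$
presented by the predicate $\tv{i \neq k \text{ or } x \in R}$. We
also write, for instance, $[x = y]_k$ when $R$ is the equality
relation.

\begin{lemma}
  \label{lem:boolean}
  The operation $[-]_k$ is a Boolean homomorphism from $\pow{S}$ to
  the complemented subobjects of $\Delta S$. It commutes with inverse
  images, and with existential quantification along a projection $S
  \times T \to S$. Moreover, $[R]_0 \land [R]_1 = \Delta R$.
\end{lemma}

\begin{proof}
  The claims about finite meets, inverse images, projections and
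  $\Delta R$ hold already for the presenting predicates. The predicate
  presenting $[\emptyset]_k$ is inhabited only in world $1-k$, so
  $\lambda n.\,\exit_{1-k}$ realizes $[\emptyset]_k \imp \bot$. The
  number $\ask_k(\lambda b.\, \ret(\pair{b,0}))$ realizes $[R]_k \lor
  [S \setminus R]_k$. Indeed, in world~$k$ one of the disjuncts holds
  and rule~2 applies, while in the other world both hold and rule~3
  applies.
\end{proof}

It follows that $[x = y]_k$ is an equivalence relation on $\Delta S$.
Denote the quotient by $S^{(k)}$. By the lemma $(S \times T)^{(k)}
\cong S^{(k)} \times T^{(k)}$, each function $S \to T$ induces a map
$S^{(k)} \to T^{(k)}$, and each $[R]_k$ descends to a subobject
$R^{(k)}$ of $S^{(k)}$. Thus a many-sorted first-order structure $M$
with non-empty sorts gives a structure $M^{(k)}$ in~$\TT$. We use the
same symbols for the elements, operations and relations of $M$ and for
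those they induce.

\begin{proposition}
  \label{prop:transfer}
  \leavevmode
  \begin{enumerate}
  \item \emph{(Transfer.)} Every first-order formula is decidable in
    $M^{(k)}$, and every sentence true in $M$ holds in $M^{(k)}$.
  \item The canonical map $\Delta S \to S^{(0)} \times S^{(1)}$ is an
    isomorphism. It takes $\Delta R$ to $R^{(0)} \times R^{(1)}$ for
    every $R \subseteq S$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:boolean} and induction on formulas, a formula
  which defines $R$ in $M$ defines $R^{(k)}$ in $M^{(k)}$. For the
  universal quantifier, note that $\forall y.\,\theta$ is equivalent
  to $\lnot\exists y.\,\lnot\theta$ when $\theta$ is decidable.

  The equation $[R]_0 \land [R]_1 = \Delta R$ gives the claim about
  $\Delta R$ and, applied to equality, shows that the canonical map is
  mono. To see that it is epi we realize $\forall x\, \forall y\,
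  \exists z.\, [z = x]_0 \land [z = y]_1$. A constant realizer does
  this, with the witness $z = x$ in world~$0$ and $z = y$ in
  world~$1$.
\end{proof}

From now on we write elements of $\Delta S$ as pairs $x = (x_0,x_1)$.
We shall apply transfer to structures which have powersets and
function sets among their sorts. In particular an element of
$\pow{S}^{(k)}$ determines a decidable subset of $S^{(k)}$. We call
such subsets \emph{coded}.

For an ordinal $\kappa > 0$ each $\kappa^{(k)}$ is linearly ordered,
by transfer. On $\Delta\kappa$ the relation $a \leq b$ means $a_0 \leq
b_0 \land a_1 \leq b_1$, and $a < b$ means $a_0 < b_0 \land a_1 <
b_1$. By \emph{well-founded} we mean that the induction principle
holds for all subsets, in the internal sense.

\begin{lemma}
  \label{lem:wf}
  The relation $<$ on $\Delta\kappa$ is well-founded.
\end{lemma}

\begin{proof}
  Let $A$ be a predicate on $\kappa$. In world~$i$, a realizer of the
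  induction step for $A$ yields a number $h$ such that, for all
  $\alpha < \kappa$ and $g \in \NN$,
  \begin{equation*}
    g \in \tbigcap_{\beta < \kappa}
    \big(\tv{\beta < \alpha} \imp J_i(A_i(\beta))\big)
    \quad\text{implies}\quad
    h \cdot g \in J_i(A_i(\alpha)).
  \end{equation*}
  By the recursion theorem we compute from $h$ an index $g$ such that
  $g \cdot n \simeq h \cdot g$ for all~$n$. Transfinite induction
  on~$\alpha$ shows that $h \cdot g \in J_i(A_i(\alpha))$ for all
  $\alpha < \kappa$.
\end{proof}

The composite $\nno \subseteq \Delta\omega \to \omega^{(k)}$ preserves
zero and successor. By induction and transfer it is an order embedding
which preserves addition. We identify $\nno$ with its image, whose
elements we call \emph{standard}.

\begin{lemma}
  \label{lem:standard}
  The following hold in $\TT$:
  \begin{enumerate}
  \item For all $n_0 \in \omega^{(0)}$ and $n_1 \in \omega^{(1)}$,
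    $n_0$ is standard or $n_1$ is standard.
  \item For each $k$, not every element of $\omega^{(k)}$ is standard.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim is proved by well-founded induction on $(n_0,n_1)
  \in \Delta\omega$. By transfer, either one component is~$0$ and we
  are done, or $(n_0,n_1) = (m_0+1,m_1+1)$ and we apply the induction
  hypothesis to $(m_0,m_1)$.

  For the second, from a realizer in world $i$ of $\forall n \in
  \Delta\omega\, \exists m \in \nno.\, [m = n]_k$ we compute a number
  \begin{equation*}
    r \in \tbigcap_{n \in \NN}
    J_i(\set{m \in \NN \such i \neq k \text{ or } m = n}).
  \end{equation*}
  Then $\stp_k(r) \in J_i(\emptyset)$, by rule~4 if $i = k$ and by
  rule~5 if $i \neq k$.
\end{proof}

The next lemma is a form of Shanin's principle, which is familiar from
the effective topos~\cite{oosten}.

\begin{lemma}
  \label{lem:shanin}
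  In $\TT$, for every $\phi \in \epow{\Delta S}$ there is $c \in
  \Delta(\pow{\omega}^S)$ such that, for all $x \in \Delta S$,
  \begin{equation*}
    \phi(x) \iff
    \exists m \in \nno.\, \big(m \in c_0(x_0) \land m \in c_1(x_1)\big).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $A$ present $\phi$. In world $i$ take the witness $c = A_i$. The
  right-hand side is then presented by $\bigcup_m \set{m} \land \tv{m
    \in A_i(x)}$. The map $m \mapsto \pair{m,0}$ and the first
  projection translate between this set and $A_i(x)$.
\end{proof}

\begin{lemma}
  \label{lem:bound}
  In $\TT$, for every total relation $\rho$ from $S^{(k)}$ to $\nno$
  there is $b \in \omega^{(1-k)}$ such that $\forall x \in S^{(k)}\,
  \exists m \in \nno.\, (m \leq b \land \rho(x,m))$.
\end{lemma}

\begin{proof}
  Fix $s \in S$. Each element of $S^{(k)}$ is the $k$-th component of
  an $x \in \Delta S$ such that $[x = s]_{1-k}$. So it suffices to
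  show that for a total relation $\rho$ from $\Delta S$ to $\nno$
  there is $b \in \Delta\omega$ with
  \begin{equation}
    \label{eq:bound}
    \forall x \in \Delta S.\, \big([x = s]_{1-k} \imp
    \exists m \in \nno.\, ([m \leq b]_{1-k} \land \rho(x,m))\big).
  \end{equation}
  Let $A$ present $\rho$, fix a world $i$, and put $U_x = \bigcup_m
  \set{m} \land A_i(x,m)$. A realizer of totality yields $t \in
  \bigcap_x J_i(U_x)$. If $i = k$, let $b = 0$. If $i \neq k$, use
  Lemma~\ref{lem:monad} to find a finite $F \subseteq U_s$ with $t \in
  J_i(F)$, and let $b$ bound the first components of the elements
  of~$F$. In either case
  \begin{equation*}
    t \in J_i(\set{\pair{m,a} \in U_x \such i = k \text{ or } m \leq b})
    \quad\text{whenever $i = k$ or $x = s$.}
  \end{equation*}
  Hence a realizer of~\eqref{eq:bound} is computed from $t$ alone.
\end{proof}

Say that \emph{choice holds for} an object $Z$ if, for every object
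$Y$, it is internally valid that each total relation from $Z$ to $Y$
contains a function.

\begin{proposition}
  \label{prop:choice}
  Choice holds for $\Delta S$ and for $S^{(k)}$. Dependent Choice
  holds in~$\TT$.
\end{proposition}

\begin{proof}
  We show that choice holds for every $Z \subseteq \Delta S$ presented
  by a predicate $E$ whose values $E_i(x)$ have at most one element.
  As $Y$ is a quotient of a subobject of some $\Delta T$, we may pull
  the relation back and assume that $Y = \Delta T$.

  Let $A$ present the relation, and fix a world~$i$. A realizer of
  totality yields $e$ such that $e \cdot n \in J_i(\bigcup_y
  A_i(x,y))$ whenever $n \in E_i(x)$. If $E_i(x) = \set{n}$, choose a
  set $G_x$ for $e \cdot n$ as in Lemma~\ref{lem:record}, and
  otherwise let $G_x = \emptyset$. For each $v = \pair{p,a} \in G_x$
  choose $y(x,v) \in T$ with $a \in A_i(x,y(x,v))$. Our witness is the
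  relation presented in world $i$ by
  \begin{equation*}
    B_i(x,y) = \set{v \in G_x \such y(x,v) = y}.
  \end{equation*}
  The second projection realizes that it is contained in the given
  relation, and $\lambda n.\,(e \cdot n)^*$ realizes that it is total
  on~$Z$. To realize that it is single-valued, suppose $v \in
  B_i(x,y)$ and $v' \in B_i(x,y')$. If $v = v'$ then $y = y'$, and we
  output $\ret(0)$. Otherwise we output $\exit_{\delta(v,v')} =
  \exit_i$. These realizers depend on $e$ only.

  Taking $E_i(x) = \set{0}$ gives choice for $\Delta S$, and hence for
  its retract $S^{(k)}$. Next, the subobject of $\Delta T$ presented
  by any predicate $A$ is a quotient of the subobject of $\Delta(T
  \times \NN)$ presented by $E_i(y,n) = \set{n} \cap A_i(y)$. So every
  object $Y$ is a quotient of an object $Z$ for which choice holds. A
  total relation on $Y$ pulls back to a total relation on~$Z$, which
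  contains a function $Z \to Z$. Iterating this function from a
  preimage of the given starting point proves Dependent Choice.
\end{proof}

We need no further calculations with realizers in~$\TT$. The last
lemma of this section lets us replace a case distinction by a coded
one.

\begin{lemma}
  \label{lem:coded}
  The following holds in $\TT$. Suppose $\phi, \psi \in
  \epow{S^{(k)}}$ cover $S^{(k)}$, and let $n \in \omega^{(k)}$. Then
  $n$ is standard, or there is a coded $D \subseteq \phi$ whose
  complement is contained in~$\psi$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:shanin} to $\set{x \in \Delta S \such
    \phi(x_k)}$ to obtain $c$. Fix $s \in S$ and put $B = c_{1-k}(s)$.
  For $x \in S^{(k)}$ and $m \in \nno$ let $\theta(x,m)$ say that $m
  \in c_k(x)$ and $m \in B$. Then $\phi(x)$ is equivalent to $\exists
  m \in \nno.\, \theta(x,m)$, so the relation $\theta(x,m) \lor
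  \psi(x)$ is total. Let $b \in \omega^{(1-k)}$ be a bound for it as
  in Lemma~\ref{lem:bound}. By Lemma~\ref{lem:standard}, $n$ or $b$ is
  standard. If $b$ is, put
  \begin{equation*}
    D = \set{x \in S^{(k)} \such
      \exists m \in \nno.\, (m \leq b \land \theta(x,m))}.
  \end{equation*}
  Then $D \subseteq \phi$, and $x \notin D$ implies $\psi(x)$. For
  each $m \in \nno$ the statement $m \in B$ is decidable and $\set{x
    \such m \in c_k(x)}$ is coded. By transfer the coded sets include
  $\emptyset$ and are closed under binary unions. So $D$ is coded, by
  induction on $b \in \nno$.
\end{proof}

\section{Monotone maps on chain-complete posets}
\label{sec:monotone}

As in~\cite{bauer,bl}, a \emph{chain} is a subset $C$ of a poset such
that $x \leq y \lor y \leq x$ for all $x, y \in C$.

\begin{proposition}
  \label{prop:global}
  Let $L$ be a chain-complete poset in $\TT$. Every monotone morphism
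  $f : L \to L$ has a fixed point $1 \to L$.
\end{proposition}

\begin{proof}
  Let $\kappa$ be a cardinal larger than the number of global points
  of~$L$. We construct a monotone map $a \mapsto x_a$ from
  $\Delta\kappa$ to $L$ such that
  \begin{equation}
    \label{eq:iteration}
    x_a = \sup \set{f(x_b) \such b < a}.
  \end{equation}
  Arguing internally, use Lemma~\ref{lem:wf} to define $X :
  \Delta\kappa \to \epow{L}$ by recursion:
  \begin{equation*}
    X(a) = \set{x \in L \such \text{$x$ is the supremum of }
      \set{f(y) \such \exists b < a.\, y \in X(b)}}.
  \end{equation*}
  Each $X(a)$ has at most one element. If $a \leq a'$ then $b < a$
  implies $b < a'$, and therefore $x \leq x'$ for all $x \in X(a)$ and
  $x' \in X(a')$.

  We show by induction that $X(a)$ is inhabited. Suppose $X(b) =
  \set{x_b}$ for all $b < a$. Because $f$ is monotone,
  $f(x_{(b_0,b_1)})$ is monotone in both $b_0 < a_0$ and $b_1 < a_1$.
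  Since $\kappa^{(1)}$ is linearly ordered, for each $b_0 < a_0$ the
  set $\set{f(x_{(b_0,b_1)}) \such b_1 < a_1}$ is a chain. Its
  supremum $y(b_0)$ is monotone in~$b_0$. Since $\kappa^{(0)}$ is
  linearly ordered, $\set{y(b_0) \such b_0 < a_0}$ is a chain too, and
  its supremum belongs to $X(a)$. This gives~\eqref{eq:iteration}. For
  $b < a$ we have $f(x_b) \leq f(x_a)$, so also $x_a \leq f(x_a)$.

  Now we argue externally. Each $\alpha < \kappa$ is a global point of
  $\Delta\kappa$ and yields a global point $x_\alpha$ of~$L$. By the
  choice of $\kappa$ there are $\alpha < \beta$ with $x_\alpha =
  x_\beta$. Then $x_\alpha \leq f(x_\alpha) \leq x_\beta = x_\alpha$.
\end{proof}

A product argument taken from~\cite[\S3.2]{bl} converts this into the
full internal statement, parameters included.

\begin{corollary}
  \label{cor:tarski}
  For every object $X$ the following holds in $\TT$. For all $L \in
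  \epow{X}$, all chain-complete partial orders $\leq$ on~$L$, all
  monotone $f : L \to L$, and all $x \in L$ with $x \leq f(x)$, the
  map $f$ has a fixed point above~$x$.
\end{corollary}

\begin{proof}
  Let $I$ be the object of all such quadruples $(L,{\leq},f,x)$. For
  each of them $\set{y \in L \such x \leq y}$ is closed under~$f$. It
  is chain-complete, the supremum of a chain $C$ being that of $C \cup
  \set{x}$ in~$L$. The product of these posets over~$I$ is an object
  of $\TT$ which is chain-complete in the pointwise order. Applying
  each $f$ in its own coordinate is a monotone endomorphism of the
  product. It has a fixed point by Proposition~\ref{prop:global}, and
  the coordinates of that point are the required fixed points.
\end{proof}

\section{The lattice of thin sets}
\label{sec:thin}

Except where we say otherwise, this section takes place in the
internal language of~$\TT$. Let $\mathrm{Fin}$ be the set of finite
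subsets of~$\omega$. A subset $H \subseteq \omega^{(k)}$ is
\emph{hyperfinite} if it is coded by an element of
$\mathrm{Fin}^{(k)}$. It then has a size $|H| \in \omega^{(k)}$.

Let $X$ be any object. We call $A \in \epow{X}$ \emph{thin} if, for
both values of~$k$, every hyperfinite $H \subseteq \omega^{(k)}$ which
admits an injection $H \to A$ has standard size. The injection is an
arbitrary map and need not be coded in any sense.

\begin{proposition}
  \label{prop:thin}
  Singletons are thin. Thin sets are closed under subsets, binary
  unions, and unions of chains.
\end{proposition}

\begin{proof}
  The claim about subsets is clear. If $H$ injects into a singleton
  then $|H|$ is $0$ or~$1$, by transfer.

  Let $A$ and $B$ be thin and $g : H \to A \cup B$ injective. Since
  $H$ is decidable, the sets
  \begin{equation*}
    \phi = \set{m \such m \in H \imp g(m) \in A}
    \quad\text{and}\quad
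    \psi = \set{m \in H \such g(m) \in B}
  \end{equation*}
  cover $\omega^{(k)}$. By Lemma~\ref{lem:coded}, either $|H|$ is
  standard and we are done, or there is a coded $D$ such that $g$ maps
  $H \cap D$ into $A$ and $H \setminus D$ into~$B$. These two sets are
  hyperfinite, so their sizes are standard, and so is their sum~$|H|$.

  Let $\mathcal{C}$ be a chain of thin sets and $g : H \to \bigcup
  \mathcal{C}$ injective. By transfer $H$ is empty or inhabited, and
  only the second case needs attention. Then $\mathcal{C}$ is
  inhabited, so Proposition~\ref{prop:choice} gives $h : \omega^{(k)}
  \to \mathcal{C}$ such that $g(m) \in h(m)$ for all $m \in H$. The
  relations $h(m) \subseteq h(m')$ and $h(m') \subseteq h(m)$ cover
  $(\omega \times \omega)^{(k)}$. By Lemma~\ref{lem:coded}, either
  $|H|$ is standard and we are done, or there is a coded relation $D$
  which implies the first inclusion and whose negation implies the
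  second. Write $m \to m'$ for $D(m,m') \lor \lnot D(m',m)$. Then $m
  \to m'$ implies $h(m) \subseteq h(m')$, and $m \to m'$ or $m' \to m$
  holds for all $m$ and~$m'$.

  In $\Set$, a non-empty finite set $H$ with a relation of this last
  kind has an element $v$ such that
  \begin{equation}
    \label{eq:king}
    \forall m \in H\, \exists m' \in H.\, (m \to m' \land m' \to v).
  \end{equation}
  This is Landau's observation on tournaments~\cite{landau}: choose
  $v$ so that $\set{m' \in H \such m' \to v}$ is as large as possible.
  If $m$ violated~\eqref{eq:king}, the corresponding set for $m$ would
  contain the one for~$v$, and also the further element~$m$.

  By transfer our hyperfinite $H$ has an element $v$
  satisfying~\eqref{eq:king}. Hence $h(m) \subseteq h(v)$ for all $m
  \in H$, and $g$ maps $H$ into the thin set~$h(v)$. So $|H|$ is
  standard.
\end{proof}

Let $\mu = 2^{\aleph_0}$ and $\kappa = (2^\mu)^+$, computed in $\Set$.
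The Erd\H{o}s-Rado theorem~\cite{erdos} says that every colouring of
the two-element subsets of~$\kappa$ with at most $\mu$ colours has a
homogeneous set of size~$\mu^+$. We use it in the following form.

\begin{lemma}
  \label{lem:ramsey}
  In $\Set$, for every $c : \kappa \times \kappa \to \pow{\omega}$
  there are $d, e \in \pow{\omega}$ and $z : \omega \to \kappa$ such
  that:
  \begin{enumerate}
  \item $c(z(n),z(n)) = d$ for all $n$, and $c(z(m),z(n)) = e$ for all
    $m < n$;
  \item for every $\alpha < \kappa$ there is $y \in \kappa$ with
    $\alpha \leq y$, $c(y,y) = d$ and $c(z(0),y) = e$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $\kappa$ is regular and exceeds $\mu$, the set $Y = \set{y \such
    c(y,y) = d}$ is unbounded for some~$d$. For the same reason, each
  $x \in Y$ has a bound $\beta(x) < \kappa$ such that every value
  which $c(x,{-})$ takes on $Y \setminus \beta(x)$ is taken on an
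  unbounded subset of~$Y$. Choose $Y' \subseteq Y$ of size $\kappa$
  such that $\beta(x) \leq y$ whenever $x < y$ are in~$Y'$. The
  Erd\H{o}s-Rado theorem gives an increasing sequence $z$ in $Y'$ on
  whose increasing pairs $c$ has a constant value~$e$. The second
  condition holds because $\beta(z(0)) \leq z(1)$.
\end{proof}

Put $W = \Delta\kappa$. A subset $U \in \epow{W}$ is a \emph{lower
  set} if $b \leq a$ and $a \in U$ imply $b \in U$. It is
\emph{proper} if $\lnot(U = W)$. From now on $X$ is the object of
proper lower sets of~$W$.

\begin{proposition}
  \label{prop:cover}
  If $A \in \epow{X}$ is thin, then the lower set $\bigcup A$ is
  proper.
\end{proposition}

\begin{proof}
  Suppose $\bigcup A = W$. By Proposition~\ref{prop:choice} there is
  $h : W \to A$ with $a \in h(a)$ for all $a \in W$. Say that $u_0 \in
  \pow{\omega}^{(0)}$ and $u_1 \in \pow{\omega}^{(1)}$ \emph{meet} if
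  some $m \in \nno$ belongs to both. Lemma~\ref{lem:shanin}, with $S =
  \kappa \times \kappa$, gives $c = (c_0,c_1)$ such that, for all $a,
  b \in W$,
  \begin{equation}
    \label{eq:colours}
    h(a) = h(b) \iff
    \text{$c_0(a_0,b_0)$ and $c_1(a_1,b_1)$ meet.}
  \end{equation}
  Transfer Lemma~\ref{lem:ramsey} and apply it to each $c_k$. We
  obtain $d_k, e_k \in \pow{\omega}^{(k)}$ and $z_k : \omega^{(k)} \to
  \kappa^{(k)}$. Put $w = (z_0(0), z_1(0))$. Let $p_0$ be the
  statement that $e_0$ and $d_1$ meet, and $p_1$ the statement that
  $d_0$ and $e_1$ meet.

  Assume $\lnot p_0$, and define $g : \omega^{(0)} \to A$ by $g(m) =
  h(z_0(m), w_1)$. If $m < m'$ then $g(m) = g(m')$ is equivalent to
  $p_0$, by~\eqref{eq:colours}. As $\omega^{(0)}$ satisfies
  trichotomy, $g$ is injective. For each $n \in \omega^{(0)}$ the set
  $\set{m \such m < n}$ is hyperfinite of size~$n$, so $n$ is standard
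  because $A$ is thin. This contradicts Lemma~\ref{lem:standard}, and
  we have proved $\lnot\lnot p_0$. The map $m \mapsto h(w_0, z_1(m))$
  on $\omega^{(1)}$ gives $\lnot\lnot p_1$ in the same way.

  Since our goal is a contradiction, we may now assume $p_0$
  and~$p_1$. Let $a \in W$. For each $k$ there is $y_k \geq a_k$ with
  $c_k(y_k,y_k) = d_k$ and $c_k(w_k,y_k) = e_k$.
  By~\eqref{eq:colours}, the statements $p_0$ and $p_1$ respectively
  give the two equalities
  \begin{equation*}
    h(w_0,w_1) = h(y_0,w_1) = h(y_0,y_1).
  \end{equation*}
  Thus the lower set $h(w)$ contains $(y_0,y_1)$, and therefore~$a$.
  Since $a$ was arbitrary, $h(w) = W$, although $h(w)$ is proper.
\end{proof}

\begin{theorem}
  \label{thm:main}
  The topos $\TT$ is non-degenerate, has a natural numbers object, and
  satisfies Dependent Choice and Tarski's theorem for chain-complete
  posets. It contains a chain-complete distributive lattice $\Lambda$
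  and a progressive map $f : \Lambda \to \Lambda$ such that $\forall A
  \in \Lambda.\, \lnot(f(A) = A)$.
\end{theorem}

\begin{proof}
  The first sentence follows from Propositions~\ref{prop:consistent}
  and~\ref{prop:choice} and Corollary~\ref{cor:tarski}. Let $\Lambda$
  be the object of thin subsets of~$X$, ordered by inclusion. By
  Proposition~\ref{prop:thin} it is a sublattice of $\epow{X}$, hence
  distributive, and it is chain-complete.

  For $U \in X$ define
  \begin{equation*}
    s(U) = \set{a \in W \such \forall b < a.\, b \in U}.
  \end{equation*}
  This is a lower set. It is proper, because every $b \in W$ satisfies
  $b < (b_0+1,b_1+1)$, so that $s(U) = W$ would imply $U = W$.
  Moreover $s(U) \subseteq U$ is impossible, as it would imply $U = W$
  by Lemma~\ref{lem:wf}.

  For $A \in \Lambda$ we have $\bigcup A \in X$ by
  Proposition~\ref{prop:cover}, and we set
  \begin{equation*}
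    f(A) = A \cup \set{s(\tbigcup A)}.
  \end{equation*}
  This set is thin by Proposition~\ref{prop:thin}, and $f$ is
  progressive. If $f(A) = A$ then $s(\bigcup A) \in A$, whence
  $s(\bigcup A) \subseteq \bigcup A$, which we have just excluded.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} shows that, in higher-order intuitionistic
logic, Tarski's theorem for chain-complete posets together with
Dependent Choice does not prove the Bourbaki-Witt theorem, even for
distributive lattices. The implication established by Bauer and
Lumsdaine is therefore strict. They also proved that a progressive map
without fixed points on a chain-complete poset exists precisely when
the trichotomous ordinals form a set, up to
isomorphism~\cite[\S3.3]{bl}. So these ordinals form a set in~$\TT$,
and yet every monotone map on a chain-complete poset has a fixed point
there.

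The construction borrows from two sources. Our inductive definition of
$J$ follows Pitts's description of local operators on
$\Eff$~\cite{pitts}, which Lee and van Oosten~\cite{lee} developed in
terms of well-founded trees and Kihara~\cite{kihara} in terms of
games. The splitting of constant objects comes from classical
realizability. Krivine~\cite{krivine-ac} uses models whose
characteristic Boolean algebra $\gimel 2$, the analogue of our
$\Delta\two$, has four elements and so yields two elementary
extensions of the ground model; see also Geoffroy~\cite{geoffroy}.
Lemma~\ref{lem:wf} is the counterpart of his result that well-founded
relations of the ground model stay
well-founded~\cite{krivine-structure}. In the classical setting one of
the two extensions is always well-founded. The additional ingredient
here is that intuitionistically both can fail to be well-founded while
their product remains so. Rules 4 and~5 bring this about, and
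Proposition~\ref{prop:consistent} shows that they do so consistently.

The passage to a slice cannot be omitted. Boolean toposes satisfy both
fixed-point theorems, and in all other subtoposes of $\Eff$ Bauer's
counting argument~\cite{bauer} can be adapted to refute both.

\begin{proposition}
  \label{prop:subtoposes}
  In every non-Boolean subtopos of $\Eff$, the object $\nabla\omega_1$
  is a chain-complete distributive lattice on which the successor map
  is monotone, progressive, and without fixed points.
\end{proposition}

\begin{proof}
  Let $j : \pow{\NN} \to \pow{\NN}$ represent the local operator. We
  use a result of Hyland and Pitts, see~\cite[Proposition~3.1]{lee}:
  if $j(\emptyset) \neq \emptyset$ the subtopos is degenerate, and if
  $j(\emptyset) = \emptyset$ and $j(\set{0}) \cap j(\set{1}) \neq
  \emptyset$ then $j$ is the double-negation operator. In our case,
  then, $j(\emptyset)$ and $j(\set{0}) \cap j(\set{1})$ are empty. In
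  particular $j \leq \lnot\lnot$, so $\nabla\omega_1$ is a $j$-sheaf.
  The lattice laws and the stated properties of the successor map are
  inherited from~$\Eff$.

  Suppose $C : \omega_1 \to \pow{\NN}$ presents a subset, and that it
  is realized to be a chain. Then there is $e$ such that
  \begin{equation*}
    e \cdot \pair{m,n} \in
    j(\tv{\alpha \leq \beta} \lor \tv{\beta \leq \alpha})
    \quad\text{for all $m \in C(\alpha)$ and $n \in C(\beta)$.}
  \end{equation*}
  If $\alpha \neq \beta$ and $n \in C(\alpha) \cap C(\beta)$, then $e
  \cdot \pair{n,n}$ lies in both $j(\NN \lor \emptyset)$ and
  $j(\emptyset \lor \NN)$. Applying the first projection under $j$
  produces an element of $j(\set{0}) \cap j(\set{1})$, which is
  impossible. So the sets $C(\alpha)$ are pairwise disjoint, and
  $\set{\alpha \such C(\alpha) \neq \emptyset}$ is countable. Let
  $\gamma < \omega_1$ be its supremum. Since $j(\emptyset) =
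  \emptyset$, an ordinal is realized to be an upper bound of $C$ only
  if it is at least~$\gamma$. Hence constant functions, independent
  of~$C$, realize that $\gamma$ is the least upper bound of~$C$.
\end{proof}

Two variants of the question are not settled here. First, we have
worked in the logic of toposes and have not treated set theories with
unbounded quantifiers, such as IZF. Second, Markov's principle fails
in~$\TT$: by Lemma~\ref{lem:standard} each $n \in \omega^{(0)}$
satisfies $\lnot\lnot\exists m \in \nno.\, n = m$, so Markov's
principle would make every such $n$ standard. Our model therefore does
not decide whether the two fixed-point theorems become equivalent in
its presence.

\appendix

\section{The Logic of $\TT$}
\label{sec:logic}

The facts below are instances of the general theory of triposes and
their local operators~\cite{hjp,pitts}, for which Chapter~2
of~\cite{oosten} is a convenient reference. For the effective topos
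see also~\cite{hyland}.

\subsection{The tripos and its topos}

The realizability connectives on subsets of $\NN$ are
\begin{align*}
  A \land B &= \set{\pair{a,b} \such a \in A,\ b \in B}, \\
  A \lor B &= \set{\pair{0,a} \such a \in A} \cup
  \set{\pair{1,b} \such b \in B}, \\
  A \imp B &= \set{e \such e \cdot a \in B \text{ for all } a \in A}.
\end{align*}
They act on the predicates of Section~\ref{sec:topos} pointwise, in
each world separately, and $A$ entails $B$ when $A \imp B$ is valid. A
predicate on $S$ is the same thing as a predicate of the effective
tripos on $\two \times S$, which is why the resulting topos is
$\Eff/\nabla\two$.

For $J$ to be a local operator it suffices that
\begin{equation*}
  A \imp J_i(A)
  \qquad\text{and}\qquad
  (A \imp J_i(B)) \imp (J_i(A) \imp J_i(B))
\end{equation*}
have realizers independent of $i$, $A$ and~$B$. These are provided by
$\ret$ and $\bind$. A predicate $A$ is \emph{closed} if $JA$ entails
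$A$. The closed predicates form a tripos, and its topos is the
subtopos~$\TT$ of $\Eff/\nabla\two$.

The topos $\TT$ is locally small and has a natural numbers object. Its
constant objects functor $\Delta$ is the composite of $\nabla : \Set
\to \Eff$, pullback to the slice, and sheafification. It preserves
finite limits, and every object of $\TT$ is a quotient of a subobject
of some $\Delta S$.

\subsection{Computing realizers}

The subobjects of $\Delta S$ correspond to the closed predicates
on~$S$, up to mutual entailment. We say that an arbitrary predicate
$A$ \emph{presents} the subobject corresponding to~$JA$. A
\emph{realizer in world~$i$} of a statement presented by $A$ is an
element of $J_i(A_i)$. The statement holds in $\TT$ when one number
realizes it in both worlds, for all values of the free variables.

For $R \subseteq S$ the subobject $\Delta R$ is presented by $\tv{x
  \in R}$; this includes equality on $\Delta S$. The natural numbers
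object $\nno$ is the subobject of $\Delta\omega$ presented by $m
\mapsto \set{m}$. If $A$ and $B$ present $\phi$ and~$\psi$, compound
statements are presented as follows:
\begin{equation*}
  \begin{array}{l@{\qquad}l@{\qquad\qquad}l@{\qquad}l}
    \bot & \emptyset
    & \exists y \in \Delta T.\, \phi & \bigcup_{y \in T} A(y) \\[2pt]
    \phi \land \psi & A \land B
    & \forall y \in \Delta T.\, \phi & \bigcap_{y \in T} JA(y) \\[2pt]
    \phi \lor \psi & A \lor B
    & \exists m \in \nno.\, \phi &
    \bigcup_{m \in \NN} \set{m} \land A(m) \\[2pt]
    \phi \imp \psi & A \imp JB
  \end{array}
\end{equation*}
The predicates given for $\imp$ and $\forall$ are already closed, so a
$J$ in front of them may be omitted. The powerobject $\epow{\Delta S}$
is a quotient of the constant object on the set of all predicates
on~$S$. Quantifiers over it are therefore computed like those over
$\Delta T$, with the intersection or union ranging over these
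predicates.

Two consequences are used throughout Section~\ref{sec:constant}. The
realizers of a statement in world~$i$ depend only on the $i$-th
components of the predicates that occur in it. And the witness of an
existential quantifier over a constant object or its powerobject does
not have to be computed. It may depend on the world, on the
parameters, and on the realizers of the hypotheses, provided that the
realizer of the conclusion is computed from those of the hypotheses by
a single program.

\end{document}
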